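\documentclass[a4paper,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}

\DeclareFontFamily{U}{wncy}{}
\DeclareFontShape{U}{wncy}{m}{n}{<->wncyr10}{}
\DeclareSymbolFont{cyr}{U}{wncy}{m}{n}
\DeclareMathSymbol{\Sha}{\mathord}{cyr}{"58}
\DeclareMathSymbol{\Be}{\mathord}{cyr}{"42}
\DeclareMathSymbol{\Ch}{\mathord}{cyr}{"51}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{subsec}[thm]{}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\ob}{ob}

\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
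\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Fb}{\overline{F}}
\newcommand{\Gb}{\overline{G}}
\newcommand{\Xb}{\overline{X}}
\newcommand{\Gh}{\widehat{G}}
\newcommand{\Hh}{\widehat{H}}
\newcommand{\Mh}{\widehat{M}}
\newcommand{\mult}{\mathrm{mult}}
\newcommand{\isoto}{\overset{\sim}{\to}}

\begin{document}

\title[Semi-invariants and weak approximation]
{Semi-invariant functions and the obstruction to weak approximation for homogeneous spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borovoi and Schlank expressed a Brauer--Manin obstruction to weak approximation
on a homogeneous space $G/H$ over a number field, with arbitrary stabilizer $H$, through Galois cohomology.
We give a short direct proof of their theorem.
The relevant Brauer classes are coboundaries of $H$-semi-invariant rational functions on $G$,
so they can be evaluated by substituting a point. No reduction to tori is needed.
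\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

A variety $X$ over a number field $k$ satisfies \emph{weak approximation} in a finite set of places $S$
when its rational points are dense in $X(k_S)=\prod_{v\in S}X(k_v)$.
The Brauer group gives obstructions to this property, by a method that goes back
to Manin and to Colliot-Th\'el\`ene and Sansuc; see \cite[\S5.2]{Sk}.
The version that concerns us is due to Borovoi \cite{Bor96}.
For smooth $X$ with a $k$-point it is a map
\[
\ob_S\colon X(k_S)\to\Be_{S,\emptyset}(X)^D
\]
that vanishes on the closure of $X(k)$.
Its target is the dual of a subquotient of $\Br X$; the definitions are recalled in \ref{ss:manin}.

Suppose that $X=G/H$, with $G$ a connected linear $k$-group and $H$ any $k$-subgroup, possibly disconnected.
There is no loss in taking $G$ quasi-trivial (see \ref{ss:qt}).
Write $\Hh$ for the character module of $H$, and $H^\mult$ for the quotient of $H$
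of multiplicative type with the same characters.
The fibre of $G\to X$ over a point $x_v\in X(k_v)$ is an $H$-torsor,
and so it gives a class $\xi(x_v)\in H^1(k_v,H^\mult)$.
Taking these classes for $v\in S$ modulo the global ones, we get a map
\[
c_S\colon X(k_S)\to\Ch^1_S(k,H^\mult):=
\coker\Big[H^1(k,H^\mult)\to\prod_{v\in S}H^1(k_v,H^\mult)\Big].
\]
Borovoi and Schlank \cite{BS} showed that $\ob_S$ and $-c_S$ are the same obstruction.

\begin{thm}[Theorem \ref{t:main}]\label{t:intro}
For $G$ quasi-trivial, $H\subset G$ any $k$-subgroup and $X=G/H$, one has a canonical isomorphism
$\phi\colon\Be_{S,\emptyset}(X)^D\isoto\Ch^1_S(k,H^\mult)$, and $\phi\circ\ob_S=-c_S$.
\end{thm}

The precise form of their result, \cite[Theorem 6.1]{BS}, is Theorem \ref{t:main} below.
It includes the following duality.

\begin{thm}[Theorem \ref{t:dual}]\label{t:dual-intro}
For every $k$-group $M$ of multiplicative type, the groups $\Ch^1_S(k,M)$ and $\Sha^1_{S,\emptyset}(k,\Mh)$
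are finite, and the cup product makes them dual to each other.
\end{thm}

The purpose of this note is to simplify the proofs.
In \cite{BS} the case of a torus is treated first, using Sansuc's computation of the Brauer group
and the Manin pairing of a torus, Ono's lemma, and weak approximation for quasi-trivial tori.
The result is then carried over to $X$ through two auxiliary homogeneous spaces,
with the help of Popov's theorem on Picard groups and Sansuc's exact sequence for torsors.

We stay on $X$ and use a single Galois module, the group $P$ of nonzero $H$-semi-invariant rational functions on $\Gb$.
Such a function has a weight, and it has a divisor on $\Xb$. This gives two exact sequences
\[
1\to\bar k(X)^*\to P\to\Hh\to0,\qquad\qquad
1\to\bar k[G]^*\to P\to\Div\Xb\to0 .
\]
The connecting map of the first turns elements of $H^1(k,\Hh)$ into Brauer classes,
given by cocycles that are evaluated in one line.
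The second shows that this map is injective and determines its image.
For Theorem \ref{t:dual-intro} we reduce $\Mh$ modulo two explicit integers.
The arithmetic input consists of Chebotarev's theorem, the reciprocity law, local duality,
and the Poitou--Tate theorem for \emph{finite} modules.

For finite $H$, statements close to Theorem \ref{t:intro} appear before \cite{BS} in the work of
Harari \cite[\S5]{Harari} and Demarche \cite[\S7]{Dem10}.
For finite $M$, Theorem \ref{t:dual-intro} is Sansuc's \cite[Lemme 1.4]{Sansuc},
and our proof extends the standard argument for that case.
As observed in \cite{BS}, the general case also follows from Demarche's Poitou--Tate sequence
for groups of multiplicative type \cite[Thm.~6.3]{Dem11}. We do not use that sequence,
although passing to torsion subgroups is a familiar device in proofs of such results.

\begin{rem}
The work closest to ours is that of Borovoi and van Hamel \cite{BvH}.
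They identify the extended Picard complex of $\Xb$ with $[\Gh\to\Hh]$ in the derived category,
even when $X$ has no rational point, and an exact sequence as in Theorem \ref{t:field}(ii) follows from \cite[Theorem 7.2]{BvH}.
Our $P/\bar k^*$ is an elementary substitute for the degree one term of their equivariant Picard complex.
Formulas of the type of Theorem \ref{t:field}(i) are also known.
Borovoi, Demarche and Harari \cite[\S6]{BDH} prove one by the method of auxiliary spaces.
Another route is descent theory, see \cite[Theorem 4.1.1]{Sk} and \cite[Theorem 1.4]{HS};
it is followed for finite stabilizers in \cite[\S4.1]{LA}.
On these routes one first computes the Brauer group and then has to compare the answer with cup products.
Here both steps are read off from $P$, and none of these results is used.
\end{rem}

\noindent\emph{Notation.}
Throughout, $F$ is a field of characteristic $0$ with algebraic closure $\Fb$,
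$k$ is a number field, and $S$ is a finite set of places of $k$.
Varieties are geometrically integral, algebraic groups are linear, and Galois modules are discrete.
For an $F$-variety $X$ we write $\Xb=X\times_F\Fb$, and $\Fb[X]$ and $\Fb(X)$
for the regular and the rational functions on $\Xb$.
A hat denotes the module of geometric characters, and $A^D=\Hom(A,\QQ/\ZZ)$.
For a Galois module $A$ over $k$ we put $H^1(k_S,A)=\prod_{v\in S}H^1(k_v,A)$ and
\begin{gather*}
\Ch^1_S(k,A)=\coker\big[\loc_S\colon H^1(k,A)\to H^1(k_S,A)\big],\\
\Sha^i_S(k,A)=\ker\Big[H^i(k,A)\to\prod_{v\notin S}H^i(k_v,A)\Big],\\
\Sha^1_{S,\emptyset}(k,A)=\Sha^1_S(k,A)/\Sha^1_\emptyset(k,A).
\end{gather*}

\section{Preliminaries on the algebraic Brauer group}

For a smooth $F$-variety $X$ and a point $x^0\in X(F)$ put $\Br X=H^2_{\text{\'et}}(X,\Gm)$ and
\[
\Br_1X=\ker[\Br X\to\Br\Xb],\qquad \Br_{x^0}X=\{b\in\Br_1X: b(x^0)=0\}.
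\]
We represent elements of $\Br_1X$ by cocycles of rational functions.
This description is classical, cf.\ \cite[Lemme 14]{CTS}; we recall the argument.

\begin{lem}\label{l:br}
\textup{(i)} Restriction to the generic point identifies $\Br_1X$ with the kernel of
$\dv\colon H^2(F,\Fb(X)^*)\to H^2(F,\Div\Xb)$.

\textup{(ii)} If $b\in\Br_1X$ is represented by a cocycle $(b_{\sigma,\tau})$ of functions that are units at $x\in X(F)$,
then $b(x)\in\Br F$ is the class of $(b_{\sigma,\tau}(x))$.
\end{lem}

\begin{proof}
(i) In the divisor sequence of \'etale sheaves
$1\to\Gm\to\mathcal K^*\to\mathcal Div\to0$,
the last two terms have trivial $H^1$ on $X$ and on $\Xb$ \cite[II, \S1]{Gr}.
Hence $0\to H^2(\Gm)\to H^2(\mathcal K^*)\to H^2(\mathcal Div)$ is exact on both.
Take the kernels of restriction from $X$ to $\Xb$.
By inflation--restriction they are $\Br_1X$, $H^2(F,\Fb(X)^*)$ and $H^2(F,\Div\Xb)$.

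(ii) The cocycle takes finitely many values, so they lie in $\Fb[U]^*$ for some open $U\subset X$ containing $x$.
By (i) applied to $U$, the inflation map $H^2(F,\Fb[U]^*)\to\Br_1U$ sends its class to $b|_U$.
Inflation commutes with pull-back to $x$.
\end{proof}

\begin{subsec}\label{ss:manin}
\emph{The Manin pairing.}
Let $F=k$. The elements of $\Br_{x^0}X$ that vanish in $\Br X_{k_v}$ for every $v\notin S$ form a group $\Be_S(X)$.
Put $\Be_{S,\emptyset}(X)=\Be_S(X)/\Be_\emptyset(X)$.
For $x_S=(x_v)\in X(k_S)$ and $b\in\Be_S(X)$ the sum
\[
\langle x_S,b\rangle_S=\sum_{v\in S}\inv_v b(x_v)\in\QQ/\ZZ
\]
depends only on the image of $b$ in $\Be_{S,\emptyset}(X)$.
By definition, $\ob_S(x_S)=\langle x_S,\cdot\,\rangle_S$.
\end{subsec}

\section{Preliminaries on algebraic groups and Galois cohomology}

\begin{subsec}\label{ss:qt}
\emph{Quasi-trivial groups.}
Let $G$ be a connected $F$-group. By Rosenlicht's theorem \cite[Theorem 3]{Ros},
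\begin{equation}\label{e:ros}
\Fb[G]^*=\Fb^*\times\Gh
\end{equation}
as Galois modules.
The group $G$ is \emph{quasi-trivial} if $\Pic\Gb=0$ and $\Gh$ is a permutation module,
that is, has a Galois-stable $\ZZ$-basis.
The first condition is equivalent to the derived group of the reductive quotient of $G$ being simply connected;
see \cite[D\'ef.~2.1 and Prop.~2.2]{CT}.
Quasi-triviality is preserved by field extensions.
Every connected $F$-group is a quotient of a quasi-trivial one \cite[Prop.-D\'ef.~3.1]{CT}.
\end{subsec}

\begin{subsec}\label{ss:xi}
\emph{The class of a point.}
Let $H\subset G$ be an $F$-subgroup, $\pi\colon G\to X=G/H$ the quotient map, and $x^0=\pi(1)$.
Given $x\in X(F)$, choose $g\in G(\Fb)$ above it and write
\[
{}^\sigma g=g\,h_\sigma,\qquad h_\sigma\in H(\Fb),\quad\sigma\in\Gal(\Fb/F).
\]
The cocycle $(h_\sigma)$ represents the torsor $\pi^{-1}(x)$, see \cite[I.5.4]{Serre},
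and $\xi(x)$ is its class in $H^1(F,H^\mult)$. In particular $\xi(x^0)=0$.
If $a\in H^1(F,\Hh)$ is the class of $(\chi_\sigma)$, then the cup product
$\xi(x)\cup a\in\Br F$ is the class of
\begin{equation}\label{e:cup}
(\sigma,\tau)\mapsto({}^\sigma\chi_\tau)(h_\sigma).
\end{equation}
\end{subsec}

\begin{subsec}\label{ss:arith}
\emph{Arithmetic facts.}
For a $k$-group $M$ of multiplicative type define
\[
\cup_S\colon H^1(k_S,M)\times H^1(k_S,\Mh)\to\QQ/\ZZ,\qquad
(\xi_v)\cup_S(a_v)=\sum_{v\in S}\inv_v(\xi_v\cup a_v).
\]
Besides the reciprocity law, which says that $\sum_v\inv_v$ vanishes on $\Br k$, we use the following.
\begin{itemize}
\item[(C)] (Chebotarev.) A continuous homomorphism from the absolute Galois group of a number field
to a discrete group is trivial if it is trivial on the decomposition groups of almost all places.
\item[(L)] (Local duality, \cite[I, Cor.~2.3 and Thm.~2.13]{Milne}.)
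The pairing $\cup_S$ is a perfect pairing of finite groups.
\item[(PT)] (Poitou--Tate, \cite[I, Thm.~4.10]{Milne}.)
Let $M$ be \emph{finite}, and let $(a_v)\in\bigoplus_vH^1(k_v,\Mh)$, where $v$ runs over all places.
If $\sum_v\inv_v(\loc_v\xi\cup a_v)=0$ for all $\xi\in H^1(k,M)$, then $(a_v)$ comes from $H^1(k,\Mh)$.
\end{itemize}
\end{subsec}

\begin{lem}[cf.\ {\cite[(1.9.1)]{Sansuc}}]\label{l:perm}
A permutation module $\Pi$ over $F$ has $H^1(F,\Pi)=0$. If $F=k$, then also $\Sha^2_S(k,\Pi)=0$.
\end{lem}

\begin{proof}
Splitting the basis into orbits and applying Shapiro's lemma, we reduce to $\Pi=\ZZ$ over a finite extension $K$.
Now $H^1(K,\ZZ)=0$, and (C) applies to $H^2(K,\ZZ)=H^1(K,\QQ/\ZZ)$.
\end{proof}

\section{Proofs: the case of an arbitrary field}

In this section $G$ is a quasi-trivial $F$-group, and $H$, $X$, $\pi$, $x^0$ are as in \ref{ss:xi}.

\begin{thm}\label{t:field}
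There are canonical homomorphisms
\[
\beta\colon H^1(F,\Hh)\to\Br_{x^0}X,\qquad\gamma\colon\Br_{x^0}X\to H^2(F,\Gh),
\]
commuting with extension of $F$, such that
\begin{itemize}
\item[(i)] $\beta(a)(x)=-\,\xi(x)\cup a$ for all $a\in H^1(F,\Hh)$ and $x\in X(F)$;
\item[(ii)] the sequence $0\to H^1(F,\Hh)\xrightarrow{\beta}\Br_{x^0}X\xrightarrow{\gamma}H^2(F,\Gh)$ is exact.
\end{itemize}
\end{thm}

For $f\in\Fb(G)^*$ and $h\in H(\Fb)$ let $f^h$ be the function $g\mapsto f(gh)$.
We call $f$ a \emph{semi-invariant of weight} $w(f)=\chi\in\Hh$ if $f^h=\chi(h)f$ for all $h$.
The semi-invariants form a Galois submodule $P\subset\Fb(G)^*$, and $w\colon P\to\Hh$ is an equivariant homomorphism.
The next lemma is a version, for functions, of the classical description of line bundles on $G/H$, cf.\ \cite{Popov}.

\begin{lem}\label{l:P}
\textup{(i)} For any $\chi\in\Hh$ and $g\in G(\Fb)$ there is a semi-invariant of weight $\chi$ that is a unit at $g$.

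\textup{(ii)} There are exact sequences of Galois modules
\begin{gather}
1\to\Fb(X)^*\to P\xrightarrow{\ w\ }\Hh\to0,\label{e:w}\\
1\to\Fb[G]^*\to P\xrightarrow{\dv_X}\Div\Xb\to0,\label{e:div}
\end{gather}
where $\dv_X$ extends the divisor map of $\Fb(X)^*$.
\end{lem}

\begin{proof}
By descent along the $H$-torsor $\pi$, the regular functions of weight $\chi$ on the sets $\pi^{-1}(U)$,
for $U\subset\Xb$ open, form an invertible sheaf $\mathcal L_\chi$ with $\pi^*\mathcal L_\chi=\mathcal O_{\Gb}$.
A local generator at $\pi(g)$ gives (i).
Thus $w$ is onto. Its kernel consists of the $H$-invariant functions, which gives \eqref{e:w}.

An element $f\in P$ is a rational section of $\mathcal L_{w(f)}$. Let $\dv_Xf$ be the divisor of this section,
so that $\pi^*\dv_Xf=\dv f$.
Since $\pi^*$ is injective on divisors, $\dv_X$ is an equivariant homomorphism with kernel $P\cap\Fb[G]^*$.
By \eqref{e:ros} this kernel is all of $\Fb[G]^*$.

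It remains to lift an effective divisor $D$ on $\Xb$ to $P$.
As $\Pic\Gb=0$, we have $\pi^*D=\dv f$ with $f\in\Fb[G]$.
Let $h\in H(\Fb)$. Then $f^h$ and $f$ have the same divisor, so $f^h\in\Fb^*\psi f$ for some $\psi\in\Gh$, by \eqref{e:ros}.
By induction $f^{h^n}\in\Fb^*\psi^nf$ for all $n\ge0$.
The translates of a regular function on $\Gb$ span a finite-dimensional space,
so the powers of $\psi$ are linearly dependent over $\Fb$.
Since $\Gb$ is connected, $\psi$ is constant, that is, $\psi=1$.
Hence $H$ preserves the line $\Fb f\subset\Fb[G]$ and acts on it by a character.
So $f\in P$ and $\dv_Xf=D$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:field}]
The modules $\Div\Xb$ and $\Fb[G]^*=\Fb^*\times\Gh$ have trivial $H^1$, by Lemma \ref{l:perm} and Hilbert's Theorem 90.
So $H^1(F,P)=0$ by \eqref{e:div}, and the cohomology sequences of \eqref{e:w} and \eqref{e:div} read
\begin{gather*}
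0\to H^1(F,\Hh)\xrightarrow{\ \beta\ }H^2(F,\Fb(X)^*)\xrightarrow{\ i\ }H^2(F,P),\\
0\to\Br F\oplus H^2(F,\Gh)\xrightarrow{\ j\ }H^2(F,P)\xrightarrow{\dv_X}H^2(F,\Div\Xb).
\end{gather*}
This defines $\beta$.
By Lemma \ref{l:br}(i) we have $\Br_1X=\ker(\dv_X\circ\, i)=i^{-1}(\im j)$.
Hence $\beta$ takes values in $\Br_1X$, and for $b\in\Br_1X$ we can write uniquely
\[
i(b)=j\big(\varepsilon(b),\gamma(b)\big),\qquad \varepsilon(b)\in\Br F,\quad\gamma(b)\in H^2(F,\Gh).
\]
This defines $\gamma$. Both maps commute with extension of $F$, because $w$ and the inclusions into $P$ do.

We prove (i). Take $g$, $h_\sigma$ and $\chi_\sigma$ as in \ref{ss:xi}.
By Lemma \ref{l:P}(i) we can choose $f_\sigma\in P$ of weight $\chi_\sigma$, regular at $g$, with $f_\sigma(g)=1$.
We let $f_\sigma$ depend only on $\chi_\sigma$, so that it is locally constant in $\sigma$.
Then $\beta(a)$ is the class of
\[
b_{\sigma,\tau}=f_\sigma\cdot{}^\sigma\! f_\tau\cdot f_{\sigma\tau}^{-1}\in\Fb(X)^*.
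\]
Each $f_\tau$ is a unit along the fibre $gH(\Fb)$ over $x$. This fibre is Galois-stable,
so the same holds for ${}^\sigma\! f_\tau$.
Thus $b_{\sigma,\tau}$ is a unit at $x$. Since $({}^\sigma\! f_\tau)({}^\sigma g)=1$, its value there is
\[
b_{\sigma,\tau}(x)=({}^\sigma\! f_\tau)(g)=({}^\sigma\! f_\tau)({}^\sigma g\cdot h_\sigma^{-1})
=({}^\sigma\chi_\tau)(h_\sigma)^{-1}.
\]
Now (i) follows from Lemma \ref{l:br}(ii) and \eqref{e:cup}.
Taking $x=x^0$ shows that $\beta$ takes values in $\Br_{x^0}X$.

We prove (ii). We already know that $\beta$ is injective, and $\gamma\beta=0$ because $i\beta=0$.
Let $b\in\Br_{x^0}X$ satisfy $\gamma(b)=0$.
On $\Br F$ both $i$ and $j$ are induced by the inclusion $\Fb^*\subset P$.
Hence $i(b-\varepsilon(b))=0$, that is, $b-\varepsilon(b)=\beta(a)$ for some $a$.
Evaluating at $x^0$ gives $\varepsilon(b)=0$.
\end{proof}

\section{Proofs: the duality theorem}

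\begin{thm}\label{t:dual}
For every $k$-group $M$ of multiplicative type, $\cup_S$ induces a perfect pairing of finite groups
\[
\Ch^1_S(k,M)\times\Sha^1_{S,\emptyset}(k,\Mh)\to\QQ/\ZZ .
\]
\end{thm}

Write $A=\Mh$ additively.
The Galois action on $A$ factors through a finite group $\Delta=\Gal(L/k)$; let $d$ be its order.
Let $m\ge1$ kill the torsion subgroup of $A$, and consider the torsion-free submodules of finite index
\[
A_0=mA\ \supset\ A_1=dA_0\ \supset\ A_2=dA_1 .
\]

\begin{lem}\label{l:mod}
\textup{(i)} The map $H^1(k_v,A)\to H^1(k_v,A/A_1)$ is injective for every place $v$.

\textup{(ii)} A class in $H^1(\Delta,A/A_1)$ that lifts to $H^1(\Delta,A/A_2)$ also lifts to $H^1(\Delta,A)$.
\end{lem}

\begin{proof}
Under the isomorphism $d\colon A_i\isoto A_{i+1}$, the inclusion $A_{i+1}\subset A_i$ becomes multiplication by $d$ on $A_i$.
Now $d$ kills $H^2(\Delta,A_1)$. It also kills $H^1(k_v,A_0)$, since for a torsion-free module this group
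equals $H^1(\Delta_v,A_0)$, where $\Delta_v\subset\Delta$ is a decomposition group.
Therefore the maps
\[
H^1(k_v,A_1)\to H^1(k_v,A_0),\qquad H^2(\Delta,A_2)\to H^2(\Delta,A_1)
\]
are zero.
The kernel in (i) is the image of $H^1(k_v,A_1)\to H^1(k_v,A)$, which factors through the first map.
The obstruction to lifting in (ii) lies in the image of the second.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:dual}]
Localization identifies $\Sha^1_{S,\emptyset}(k,A)$ with the subgroup $\loc_S\Sha^1_S(k,A)$ of $H^1(k_S,A)$.
By (L), we must show that this subgroup is the annihilator of $\loc_SH^1(k,M)$.
It is contained in the annihilator by the reciprocity law.

Conversely, let $(a_v)_{v\in S}$ lie in the annihilator, and put $a_v=0$ for $v\notin S$.
The module $A/A_2$ is the character module of a finite subgroup $M_2\subset M$,
and the family $(a_v\bmod A_2)_v$ is orthogonal to $H^1(k,M_2)$.
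By (PT) it comes from a class $a'\in H^1(k,A/A_2)$.
The restriction of $a'$ to $L$ is a homomorphism that is locally trivial outside the places above $S$, so it vanishes by (C).
Thus $a'\in H^1(\Delta,A/A_2)$.
By Lemma \ref{l:mod}(ii), $a'\bmod A_1$ lifts to some $a\in H^1(\Delta,A)\subset H^1(k,A)$.
For every $v$ the classes $\loc_va$ and $a_v$ agree modulo $A_1$, so they are equal by Lemma \ref{l:mod}(i).
Hence $a\in\Sha^1_S(k,A)$ and $\loc_Sa=(a_v)_{v\in S}$.
\end{proof}

\section{Proofs: the main theorem}

\begin{thm}[{\cite[Theorem 6.1]{BS}}]\label{t:main}
Let $G$ be a quasi-trivial group over a number field $k$, let $H\subset G$ be any $k$-subgroup, and put $X=G/H$.
For every finite set $S$ of places of $k$ the following hold.
\begin{itemize}
\item[(i)] The canonical map $\beta$ induces isomorphisms
\[
\beta_S\colon\Sha^1_S(k,\Hh)\isoto\Be_S(X),\qquad
\beta_{S,\emptyset}\colon\Sha^1_{S,\emptyset}(k,\Hh)\isoto\Be_{S,\emptyset}(X).
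\]
\item[(ii)] The pairing $\cup_S\colon\Ch^1_S(k,H^\mult)\times\Sha^1_{S,\emptyset}(k,\Hh)\to\QQ/\ZZ$
is a perfect pairing of finite groups, and for all $x_S\in X(k_S)$ and $a\in\Sha^1_{S,\emptyset}(k,\Hh)$,
\[
\langle x_S,\beta_{S,\emptyset}(a)\rangle_S=-\,c_S(x_S)\cup_S a .
\]
\end{itemize}
\end{thm}

\begin{proof}
We apply Theorem \ref{t:field} over $k$ and over each $k_v$.

(i) If $b\in\Be_S(X)$, then $\gamma(b)$ lies in $\Sha^2_S(k,\Gh)$, which is zero by Lemma \ref{l:perm}.
So $\Be_S(X)$ is contained in the image of the injective map $\beta$.
Since $\beta$ is also injective over each $k_v$, we have $\beta(a)\in\Be_S(X)$ if and only if $a\in\Sha^1_S(k,\Hh)$.
Thus $\beta_S$ is bijective. The same is true for $S=\emptyset$, so $\beta_{S,\emptyset}$ is bijective.

(ii) The first assertion is Theorem \ref{t:dual} for $M=H^\mult$.
For $a\in\Sha^1_S(k,\Hh)$, Theorem \ref{t:field}(i) gives
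\[
\langle x_S,\beta(a)\rangle_S=-\sum_{v\in S}\inv_v\big(\xi(x_v)\cup\loc_va\big)=-\,c_S(x_S)\cup_Sa.\qedhere
\]
\end{proof}

Theorem \ref{t:intro} follows by taking for $\phi$ the dual of $\beta_{S,\emptyset}$,
composed with the isomorphism $\Sha^1_{S,\emptyset}(k,\Hh)^D\cong\Ch^1_S(k,H^\mult)$ given by $\cup_S$.

\begin{rem}
Our $\beta_S$ coincides with the isomorphism constructed in \cite{BS}.
Indeed, pulling back semi-invariants shows that $\beta$ is functorial for surjections $G_1\to G_2$ that carry $H_1$ onto $H_2$.
If $G$ is a torus and $T=G/H$, then $0\to\widehat T\to\Gh\to\Hh\to0$ is a subsequence of \eqref{e:w}.
So $\beta$ is then the connecting map $H^1(k,\Hh)\to H^2(k,\widehat T)$ followed by the natural map to $\Br T$.
In \cite{BS} the isomorphism is defined by this formula for tori, and in general by transport along two such surjections.
\end{rem}

\end{document}
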